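# Adiabatic passage of Bose-Einstein condensates through lossy optical cavities and the threshold for its breakdown

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a condensate falling slowly through a driven optical cavity follows the self-consistent ground state as long as that state has no fold, and leaves with an excitation smaller than any power of its velocity. For a resonant or red-detuned pump this holds for the full mean-field equations at any cavity linewidth $\kappa$. On resonance, there is no fold at any repulsion or pump strength if the collective light shift obeys $NU_0\le2\sqrt3\,\kappa$. In the limit of strong repulsion the threshold is exactly $NU_0=4\kappa$, and above it a suitable pump destroys adiabaticity at every velocity. We obtain this threshold in closed form for all detunings.

PACS numbers: 03.75.Kk, 37.30.+i, 42.65.Pc

---

The light transmitted by a high-finesse cavity offers a gentle probe of a condensate inside it. Horak, Barnett, and Ritsch [1] found numerically, for a field that responds instantaneously, that a slowly falling condensate enters the self-consistent ground state of the cavity lattice. Condensate-cavity systems have since been realised, and they show optical bistability [2]. Few-mode and numerical studies have mapped out this bistability [3–5] and shown that folds of the stationary states can destroy adiabaticity [3,4]. A delayed field damps or amplifies the linearised excitations [6], and eliminating it can give qualitatively wrong dynamics [7].

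Rigorous nonlinear adiabatic theorems were long restricted to weak or special nonlinearities [8]. Bachmann and Schraven [9] recently treated the Gross-Pitaevskii equation in a prescribed three-dimensional trap at arbitrary repulsion, with a first-order error bound. Their theorem does not cover a cavity, where the dynamics is dissipative and the light-mediated interaction can be attractive.

In this Letter we prove an adiabatic theorem for the coupled system, to all orders in the velocity and without eliminating the field or truncating the atomic modes. We then determine when its hypothesis holds. The new ingredients are an exact Lyapunov function for the nonlinear field dynamics and a sharp bound on the susceptibility of a condensate in a lattice.

---

We use the one-dimensional model of Ref. [1]. A condensate of $N$ atoms, with light shift per photon $U_0>0$, crosses a mode of waist $w_0$ and wavenumber $k$ at velocity $v_z$. The pump has amplitude $\eta$ and detuning $\Delta_c$. We measure frequencies in units of four recoil frequencies, the distance $x$ from a node in units of $1/2k$, and the field $a$ in units of $\eta/\kappa$. With $z=\cos x$ and $W=(1-z)/2$,

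$$i\dot\psi=-\psi''+\lambda C|a|^2W\psi+g|\psi|^2\psi,\tag{1}$$

$$\dot a=\kappa[1-(1+iy)a],\qquad y=C\langle W\rangle-D .\tag{2}$$

Here $g\ge0$ is the mean-field energy of the uniform gas, and

$$C=C_0e^{-s^2},\quad s=vt,\quad v=\frac{v_z}{w_0},\quad C_0=\frac{NU_0}{\kappa},\quad D=\frac{\Delta_c}{\kappa},\quad \lambda=\frac{\eta^2}{N\kappa}>0 .$$

By $\kappa=\infty$ we mean the model studied in Ref. [1], in which $|a|^2=1/(1+y^2)$.

All functions of $x$ have period $2\pi$, and an overbar denotes the average over a period. We write $\langle f\rangle=\overline{f|\psi|^2}$ and $(f_1,f_2)=\mathrm{Re}\,\overline{f_1^*f_2}$, and normalise $\langle1\rangle=1$. Errors are measured in the $H^1$ norm $\|\cdot\|$ up to a phase,

$$d(\psi,\chi)=\min_\gamma\|e^{i\gamma}\psi-\chi\| .$$

We consider solutions for all real $t$ with $\psi(t)\in H^2$ and bounded $a$. Their incoming excitation is $d_-=\limsup_{t\to-\infty}d(\psi,1)$. Since $C$ decays faster than any exponential, a contraction argument at $t\to-\infty$ gives a solution starting in the zero-momentum state, for which $d_-=0$.

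Let $\phi>0$ be the Gross-Pitaevskii ground state in the fixed potential $-hz$, with density $\rho=\phi^2$ and chemical potential $\mu$. It is unique, and hence even, because the energy is strictly convex in $\rho$ [10]. In this state we put

$$m=\langle z\rangle,\qquad b=\langle W\rangle=\frac{1-m}2,\qquad S=h\,\frac{\partial m}{\partial h}.$$

It is a *self-consistent ground state* if

$$2h(1+y^2)=\lambda C,\qquad y=Cb-D.\tag{3}$$

The derivative of the left side with respect to $h$ is $2(1+y^2)\Lambda$, where

$$\Lambda=1-\frac{CyS}{1+y^2}.\tag{4}$$

A *regular branch* is a continuous solution $h(C)$ on $[0,C_0]$ with $\Lambda>0$, that is, one without a fold. We denote its state and detuning at time $t$ by $\phi_*$ and $y_*$. We will prove two statements.

**(A)** *Suppose that there is a regular branch, and that either $\kappa=\infty$, or $D\le0$ and $\kappa\ge\kappa_0>0$. For every integer $J\ge1$ there is a constant $K$ such that, for sufficiently small $v$ and $d_-$,*

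$$\sup_t\Big[d(\psi,\phi_*)+\Big||a|^2-\frac1{1+y_*^2}\Big|\Big]\le K(d_-+v),\tag{5}$$

$$\limsup_{t\to\infty}d(\psi,1)\le K(d_-+v^J).\tag{6}$$

*At fixed $g,\lambda,C_0,D,\kappa_0$, neither $K$ nor the required smallness depends on $\kappa$.*

**(B)** *Define*

$$C_*(D)=\begin{cases}4\sqrt{1+D^2},&D\le1/\sqrt3,\\ 2D+2\sqrt3,&D\ge1/\sqrt3.\end{cases}\tag{7}$$

*(i) If $C_0\le2D+2\sqrt3$, then for all $g\ge0$ and all $\lambda$ the self-consistent ground state is unique and forms a regular branch.*

*(ii) If $C_0<C_*$, the same holds for all $\lambda$ once $g$ exceeds a bound depending only on $C_0$ and $D$.*

*(iii) If $C_0>C_*$, there are $\ell,c>0$ with the following property. For all large $g$ and $\lambda=\ell g$, every solution is at some time farther than $c$ from every self-consistent ground state, whatever $v$ and $\kappa$ are.*

---

We begin with the static response. The operators

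$$L_-=-\partial_x^2-hz+g\rho-\mu,\qquad L_+=L_-+2g\rho$$

are $H^1$-coercive on functions orthogonal to $\phi$, since $\phi$ is the simple ground state of $L_-$. By the implicit function theorem, $\phi$ is smooth in $h$ and $g$.

Put $w=h\,\partial_h\ln\phi$ and $p=-\phi'/\phi$, and let

$$Af=\phi^{-1}L_+(\phi f)=-f''+2pf'+2g\rho f .$$

Differentiating $L_-\phi=0$ with respect to $h$ and to $x$ gives

$$Aw=hz+\text{const},\qquad \langle w\rangle=0,\qquad Ap=h\sin x.\tag{8}$$

Since $S=2\langle wz\rangle$ and $m=2\langle p\sin x\rangle$, it follows that

$$hS=2\langle w'^2\rangle+4g\langle\rho w^2\rangle,\qquad hm=2\langle p'^2\rangle+g\,\overline{\rho'^2}.\tag{9}$$

For real $f\perp\phi$ we have $h(z\phi,f)=(L_+\phi w,f)$. The Cauchy-Schwarz inequality then gives $(z\phi,f)^2\le(S/2h)(f,L_+f)$. In a self-consistent state this implies

$$(f,L_+f)-\frac{\lambda yC^2}{(1+y^2)^2}(z\phi,f)^2\ge\min(1,\Lambda)\,(f,L_+f).\tag{10}$$

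---

We next rewrite the lossy cavity as a mechanical oscillator with friction. For $0<n<1$ put $a=\sqrt n\,e^{-i\vartheta}$ and $\beta=\arccos\sqrt n$, and define

$$F(n,\vartheta)=2n(\vartheta-\beta)-2\sqrt n\sin\vartheta+\beta+\sqrt n\sin\beta .\tag{11}$$

Its partial derivatives are

$$F_\vartheta=2\cos\beta\,(\cos\beta-\cos\vartheta),\qquad F_n=2(\vartheta-\beta)-\frac{\sin\vartheta}{\sqrt n}.$$

With $\omega=\vartheta-\beta$, Eq. (2) is therefore exactly

$$\dot n=-\kappa F_\vartheta,\qquad\dot\vartheta=\kappa(y+F_n)-2\kappa\omega.\tag{12}$$

Apart from the last term, Eqs. (1) and (12) are Hamiltonian, with energy

$$\mathcal E=E_0+\lambda(ny+F),\qquad E_0=\overline{|\psi'|^2+\tfrac g2|\psi|^4}.$$

Hence

$$\dot{\mathcal E}=\lambda n\dot C\langle W\rangle-4\lambda\kappa\cos\beta\,(\cos\beta-\cos\vartheta)(\vartheta-\beta).\tag{13}$$

At fixed $C$, the energy cannot increase while $0\le\vartheta\le\pi$, however large the excitation is. For a stationary field with $y>0$ we have $\vartheta=\beta=\arctan y$. Then $\mathcal E$ reduces to the known energy $E_0+\lambda\arctan y$ of the model with $\kappa=\infty$ [4].

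---

We can now prove (A), starting with finite $\kappa$. We compare the solution with a superadiabatic approximation [11] through a relative energy [12], a strategy related to that of Ref. [9]. The additional difficulties are the friction and the degeneracy of $F$ at $y=0$, which a resonant pump reaches in the wings of the mode. Below, $K$ and $c$ denote positive constants, $\asymp$ means comparable up to such constants, and $q=e^{-s^2/2}$.

To construct the approximation, insert $\psi=e^{-i\int\Omega\,dt}\Psi(s)$ in Eqs. (1) and (2). Expand $\Psi$, $\Omega$ and $a$ in powers of $v$ about the regular branch, subject to $\overline{|\Psi|^2}=1$ and $(i\phi_*,\Psi)=0$. Each order is solved as follows.

- Equation (2) gives the new coefficient of $a$ in terms of the new coefficient $f_1+if_2$ of $\Psi$.
- The real part of Eq. (1), together with the norm, then fixes $f_1$ and the new coefficient of $\Omega$. The operator to be inverted has the coercive form (10).
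- The imaginary part prescribes $L_-f_2$. Its right side is orthogonal to $\phi_*$, because the imaginary part of the scalar product of Eq. (1) with $\Psi$ expresses conservation of the norm, which holds at the preceding order.

Every correction is smooth in $C$, is polynomial in $1/\kappa$ and in the derivatives of $C$, and contains at least one such derivative. It is therefore $O(q)$, as are its derivatives.

We truncate after order $J$ and normalise $\Psi$. Let $\tilde a$ be the exact bounded solution of Eq. (2) driven by $\tilde y=y[\Psi]$. As Eq. (2) contracts at rate $\kappa$, this differs from the truncated field by $O(v^{J+1})$. Writing $\tilde n=|\tilde a|^2$, we obtain

$$i\dot\Psi=\tilde B+r,\qquad \tilde B=(-\partial_x^2+\lambda C\tilde nW+g|\Psi|^2-\Omega)\Psi,\tag{14}$$

with

$$\|r\|\le Kv^{J+1}q,\qquad \|\Psi-\phi_*\|+\|\dot\Psi\|+\|\tilde B\|+|\dot\Omega|\le Kvq .$$

The far wings $|s|\ge v^{-1/2}$ are harmless. Every bounded field has $|a|\le1$. The energy

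$$e=E_0-\tfrac g2=\overline{|\psi'|^2+\tfrac g2(|\psi|^2-1)^2}$$

obeys $|\dot e|=\lambda Cn\,|d\langle W\rangle/dt|\le\lambda C\sqrt e$. Thus $\sqrt e$ changes in each wing by less than any power of $v$. Moreover $\sqrt e\asymp d(\psi,1)$ when either is small. It therefore suffices to show, for $|s|\le v^{-1/2}$, that

$$\mathfrak d(t):=\sup_{t'\le t}d\big(\psi(t'),\Psi(t')\big)\le K(d_-+v^J).\tag{15}$$

We already know this at the left end of the interval. By continuity in $t$, we may assume that $\mathfrak d$ is small while proving it.

We first control the field. Let $\epsilon=C-D$, so that $y_*\asymp\epsilon$ and $0\le y,\tilde y\le\epsilon$. Equation (2) implies

$$\frac{d}{dt}(a_1-a_2)=-\kappa(1+iy_1)(a_1-a_2)-i\kappa(y_1-y_2)a_2\tag{16}$$

for any two drives, and also

$$\frac d{dt}(1-n)=\kappa\big[|1-a|^2-(1-n)\big].\tag{17}$$

Both equations bound the solution by an average of the source over the past, with kernel $\kappa e^{-\kappa\tau}$. For $s\le v^{-1/2}$ and $\tau\ge0$ we have $C(s-v\tau)\le C(s)e^{2\sqrt v\,\tau}$. For small $v$ the averaging therefore preserves the weights used below, up to constants.

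Comparing a drive with the zero drive gives $|1-a|,|1-\tilde a|\le K\epsilon$. Comparing $y$ with $\tilde y$, and $\tilde y$ with its time translates, then gives

$$|\delta\vartheta|+\frac{|\delta n|}\epsilon\le K\epsilon\,\mathfrak d,\qquad |\dot{\tilde a}|+\frac{|\dot{\tilde n}|}\epsilon\le Kv(1+|s|)C.\tag{18}$$

Here $\delta$ denotes the true value minus the approximate one.

Solving Eqs. (2) and (17) for $\tilde a$ and $1-\tilde n$ in terms of these small derivatives shows that both fields lie in the box

$$|\vartheta-\arctan y_*|+\frac1\epsilon\Big|n-\frac1{1+y_*^2}\Big|\le K\epsilon(\mathfrak d+\sqrt v).$$

In this box $\vartheta\asymp\beta\asymp\epsilon$, and Eq. (11) gives

$$\partial_n^j\partial_\vartheta^lF=O(\epsilon^{3-2j-l}),\qquad j+l=2,3.\tag{19}$$

Now write $\psi=e^{-i\gamma}(\Psi+\xi)$, with $\gamma(t)$ chosen so that $\overline{\Psi^*(\Psi+\xi)}>0$. Then $\|\xi\|\asymp d(\psi,\Psi)$, $(i\Psi,\xi)=0$, and $2(\Psi,\xi)=-(\xi,\xi)$. Set

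$$Y=(\Psi+\xi,n,\vartheta),\qquad \tilde Y=(\Psi,\tilde n,\tilde\vartheta),\qquad \mathcal H=\mathcal E-\Omega\,\overline{|\psi|^2}.$$

The relative energy is

$$M=\mathcal H(Y)-\mathcal H(\tilde Y)-\nabla\mathcal H(\tilde Y)\cdot\delta Y .$$

By Eqs. (18) and (19), $M\le K\mathfrak d^2$.

For a lower bound, note that at the centre of the box, with $y=y_*$,

$$F_{nn}=\frac{(1+y^2)(2+y^2)}{2y},\qquad F_{n\vartheta}=1,\qquad F_{\vartheta\vartheta}=\frac{2y}{1+y^2}.$$

In the variables $\delta n/\epsilon^2$ and $\delta\vartheta/\epsilon$, this Hessian is $\epsilon^3$ times a uniformly positive matrix. By Eq. (19) its relative variation over the box is $o(1)$, meaning that it tends to zero uniformly as $v,\mathfrak d\to0$. Minimising over $\delta\vartheta$, we find that $F$ contributes to $M$ at least

$$[1-o(1)]\,\frac{\lambda(1+y_*^2)^2}{4y_*}\,\delta n^2 .$$

We add the cross term $\lambda\,\delta n\,\delta y$ and minimise over $\delta n$. The result is at least

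$$-[1+o(1)]\,\frac{\lambda y_*}{(1+y_*^2)^2}\,\delta y^2 .$$

For $\xi=f_1+if_2$ we have $\delta y=-C(z\phi_*,f_1)+o(1)\|\xi\|$. The rest of $M$ equals $(f_1,L_+f_1)+(f_2,L_-f_2)+o(1)\|\xi\|^2$. The components of $f_1$ and $f_2$ along $\phi_*$ are $o(1)\|\xi\|$, so Eq. (10) yields

$$M\ge c\|\xi\|^2.\tag{20}$$

It remains to bound the growth of $M$. Differentiation gives

$$\dot M=\delta(\nabla\mathcal H)\cdot\delta\dot Y+\big[\delta(\nabla\mathcal H)-\nabla^2\mathcal H(\tilde Y)\,\delta Y\big]\cdot\dot{\tilde Y}+O(vq\,\mathfrak d^2),\tag{21}$$

where the last term comes from $\dot C$ and $\dot\Omega$. The kinetic energy drops out of the square bracket. By Eqs. (14), (18) and (19), the second term is thus also $O(vq\,\mathfrak d^2)$.

For the atomic part of the first term, let $B$ be the expression $\tilde B$ evaluated at $Y$. Then

$$\dot\xi=-i\,\delta B+i(\dot\gamma-\Omega)(\Psi+\xi)+ir,$$

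and $\delta B=O(\mathfrak d)$ in $H^{-1}$. Differentiating $(i\Psi,\xi)=0$ gives $|\dot\gamma-\Omega|\le K(\mathfrak d+\|r\|)$. Since $(B,i(\Psi+\xi))=(\tilde B,i\Psi)=0$, the atomic part is

$$2(\delta B,\dot\xi)=-2(\dot\gamma-\Omega)(\tilde B,i\xi)+2(\delta B,ir)\le Kvq\,(\mathfrak d^2+v^{2J}).$$

In the field part the Hamiltonian terms of Eq. (12) cancel, leaving $-2\lambda\kappa\,\delta F_\vartheta\,\delta\omega$. Write

$$F_\vartheta=\Gamma(\beta,\omega)=2\cos\beta\,[\cos\beta-\cos(\beta+\omega)].$$

In the box $\Gamma_\omega\asymp\epsilon$ and $\Gamma_\beta=O(\omega)$. The change of $\Gamma$ due to $\delta\omega$ has the sign of $\delta\omega$ and can only lower $M$. Hence

$$-2\lambda\kappa\,\delta F_\vartheta\,\delta\omega\le K\kappa|\tilde\omega|\,|\delta\beta|\,|\delta\omega|\le Kvq\,\mathfrak d^2 .$$

In the last step we used $\kappa|\tilde\omega|\le K|\dot{\tilde n}|/\epsilon$, which follows from Eq. (12), and then Eq. (18). This bound is independent of $\kappa$.

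Altogether $\dot M\le Kvq(\mathfrak d^2+v^{2J})$. Because $\int vq\,dt=\sqrt{2\pi}$, Eq. (20) and Gronwall's inequality give Eq. (15). The atomic bounds in Eqs. (5) and (6) follow. The field bound follows from Eq. (16) and the expansion of $\tilde a$.

For $\kappa=\infty$ we use $\mathcal E=E_0+\lambda\arctan y$ and drop the field variables. Then Eq. (20) follows directly from Eq. (10) for either sign of $y$, and only the atomic part of Eq. (21) is present. This proves (A).

---

We turn to the effect of collisions on the folds. The key is the inequality

$$S<m\qquad\text{for all }h>0,\ g\ge0.\tag{22}$$

It says that the density modulation always grows less than proportionally to the lattice depth.

We first show that $\ln\phi$ is concave as a function of $z$, by a continuity argument of the type used in Ref. [13]. Being smooth and even in $x$, it is smooth in $z$ on $[-1,1]$. The maximum principle and Hopf's lemma, applied to $Ap=h\sin x$ on $(0,\pi)$, show that

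$$P=\partial_z\ln\phi=p/\sin x$$

is positive on $[-1,1]$. The ground state equation reads

$$(1-z^2)(P_z+P^2)-zP=g\rho-hz-\mu .$$

Differentiating twice, we find for $G=P_z$

$$(1-z^2)(G_{zz}+2PG_z)-5zG_z-\big[4+8zP+2g\rho-2(1-z^2)G\big]G=2P^2(1+2g\rho).$$

The right side is positive. At a maximum of $G$, whether interior or at $z=\pm1$, the first two terms are nonpositive. Hence $\max G$ can never equal zero. For small $h$ the square bracket is positive, so $\max G<0$ there. By continuity, $G<0$ for all $h>0$.

This concavity implies a Poincaré inequality,

$$\langle f^2\rangle\le\langle f'^2\rangle\qquad\text{for even }f\text{ with }\langle f\rangle=0.\tag{23}$$

Indeed, let $f$ be an even nonconstant eigenfunction of $-\partial_x^2+2p\,\partial_x$. Then $\phi f'$ is a Dirichlet eigenfunction of $H_1=-\partial_x^2+p^2+p'$ on $(0,\pi)$ with the same eigenvalue. The positive function $\chi=\phi^{-1/3}\sin x$ satisfies

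$$H_1\chi=\big[1+\tfrac89p^2-\tfrac23(1-z^2)G\big]\chi\ge\chi .$$

Pairing this with the positive ground state of $H_1$ gives $H_1\ge1$, and Eq. (23) follows.

Now put

$$T=\langle p^2\rangle,\quad R=\langle p'^2\rangle,\quad X=\overline{(\rho-1)^2},\quad Z=\overline{\rho'^2}.$$

In $hS=2\langle whz\rangle$ we substitute $hz=g\rho-\phi''/\phi-\mu$ and use $2\phi\phi''=-(\rho p)'-\rho p'$. This gives

$$hS=2g\,\overline{\rho w(\rho-1)}-\langle w'p\rangle+\langle wp'\rangle
\le2g\sqrt{\langle\rho w^2\rangle X}+\sqrt{\langle w'^2\rangle}\,(\sqrt T+\sqrt R),$$

where Eq. (23) was applied to $w$. A further Cauchy-Schwarz inequality and Eq. (9) yield

$$hS\le gX+\tfrac12(\sqrt T+\sqrt R)^2,\qquad hm=gZ+2R.\tag{24}$$

Wirtinger's inequality gives $X\le Z$ and $T=\overline{\phi'^2}\le\overline{\phi''^2}$. Also, since $\langle p^2p'\rangle=\frac23\langle p^4\rangle$,

$$\overline{\phi''^2}=\langle(p^2-p')^2\rangle=R-\tfrac13\langle p^4\rangle<R .$$

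Thus $T<R$, which proves Eq. (22).

Let $y_0=C/2-D$ be the detuning for a flat condensate, so that $Cm=2(y_0-y)$. If $y\le0$ or $Ch=0$, then $\Lambda\ge1$. Otherwise Eq. (22) gives

$$(1+y^2)\Lambda>1-2y_0y+3y^2.\tag{25}$$

For $y_0\le\sqrt3$ the right side is at least $(1-\sqrt3\,y)^2$. The left side of Eq. (3) then increases from zero to infinity with positive derivative, which proves (B)(i). Thus the critical detuning $\sqrt3\,\kappa$, familiar for a harmonic oscillator in a cavity [14], remains a rigorous bound for a condensate at any lattice depth and any repulsion.

---

Let us now consider strong collisions, $g\to\infty$ with $h/g\to u$. After division by $g$, the kinetic term of the energy has a vanishing coefficient, and the remaining functional $\overline{\rho^2/2-uz\rho}$ is strongly convex. Hence $\rho$ converges in $L^2$ to the Thomas-Fermi profile, and $m$ and $\mu/g$ converge to their Thomas-Fermi values. We mark these by the index $\infty$ and put $S_\infty=u\,dm_\infty/du$.

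For $u\le1$ the profile is $1+uz$, and $S_\infty=m_\infty=u/2$. In particular Eq. (22) is sharp.

For $u>1$ the profile is $u(z-z_0)_+$, with $z_0=\cos x_0$. Writing $\zeta=\sin x_0/x_0$, direct integration gives

$$1=\frac{ux_0}\pi(\zeta-z_0),\qquad m_\infty=\frac u\pi\int_0^{x_0}\sin^2x\,dx,\qquad S_\infty=\frac u\pi\int_0^{x_0}(z-\zeta)^2dx .$$

Therefore

$$1-m_\infty-S_\infty=\frac{ux_0}{\pi}\,(\zeta^2+\zeta-1-z_0)>0.\tag{26}$$

With $\theta=x_0/2$, the last step is Wilker's inequality $(\sin\theta/\theta)^2+\tan\theta/\theta>2$ for $0<\theta<\pi/2$ [15].

We can now locate the first fold. For $u\le1$, Eq. (25) becomes an equality, with $y$ ranging over $[C/4-D,\,y_0]$. At $u=1$ its value is $1+D^2-C^2/16$. For $u>1$ we have $b_\infty<1/4$, and for $y>0$ and $C>0$ Eq. (26) gives

$$(1+y^2)\Lambda_\infty>1+D^2-C^2b_\infty^2>1+D^2-C^2/16 .$$

So only $u\le1$ matters. If $C\ge8D$, the minimum over this range lies at $u=1$. If $2D<C\le8D$, it lies at $y=y_0/3$ and equals $1-y_0^2/3$. If $C\le2D$, then $y\le0$ throughout.

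The minimum thus changes sign at the value $C_*$ of Eq. (7). More precisely:

- For $C<C_*$ we have $\Lambda_\infty>0$ for all $u$.
- At $C=C_*$ the same holds except at a single point $u_c\in(0,1]$.
- Points with $u<1$ and $\Lambda_\infty<0$ accumulate at $(C_*,u_c)$.

To prove (B)(ii), suppose that $\Lambda\le0$ along a sequence with $g\to\infty$ and $C\le C_0<C_*$. We may assume that $C$ converges and that $h/g\to u\in[0,\infty]$. For finite $u$, we obtain a contradiction once we show that $\limsup S\le S_\infty$.

For $u\le1$ this follows from Eq. (22). For $u>1$ we use Eqs. (9) and (23) to get $hS\ge2\langle(1+2g\rho)w^2\rangle$. Applying the Cauchy-Schwarz inequality to $S=2\langle w(z-\zeta)\rangle$ then gives

$$S\le\frac hg\;\overline{(z-\zeta)^2\,\frac{2g\rho}{1+2g\rho}}\;.$$

On compact subsets of $\{z<z_0\}$ we have $\phi''\ge cg\phi$. There $\phi$ is also bounded, since $\rho$ decreases on $(0,\pi)$ and has mean one. Comparison with a hyperbolic cosine shows that $g\rho\to0$ in this region. Dominated convergence gives $\limsup S\le S_\infty$.

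If $u=\infty$, then $m\to1$, because $m$ increases with $h$ and $m_\infty(u)\to1$ as $u\to\infty$. The density concentrates at a point, so $T$, $X$ and $Z$ diverge. From $R\ge\langle p'\rangle^2=4T^2$ we get $T/R\to0$. The Fourier coefficients of $\rho$ are bounded by one, so $X\le2j+Z/j^2$ for every integer $j\ge1$, and $X/Z\to0$.

Equation (24) now gives $\limsup S\le1/4$. As $y\to-D$, the assumption $\Lambda\le0$ would require $1+D^2\le C_0|D|/4$. This is impossible, since $C_0<C_*\le4\sqrt{1+D^2}$. This proves (B)(ii).

For (B)(iii) we label the Thomas-Fermi states by the cavity shift $\sigma=Cb_\infty$. With $\lambda=\ell g$, Eq. (3) becomes

$$2ub_\infty(u)=\frac{\ell\sigma}{1+(\sigma-D)^2}.$$

The logarithmic derivative of $ub_\infty$ with respect to $\ln u$ is $1-S_\infty/(1-m_\infty)$, which is positive for $u\ne1$. For large $u$ we have $ub_\infty\asymp u^{1/3}$. Each $\sigma\ge0$ therefore fixes exactly one $u$.

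All self-consistent states thus lie on one graph, $C=\mathcal C_\ell(\sigma):=\sigma/b_\infty$. It is jointly continuous in $\ell$ and $\sigma$, and for $u\neq1$

$$\frac{d\ln\mathcal C_\ell}{d\ln\sigma}=\frac{\Lambda_\infty}{1-S_\infty/(1-m_\infty)}.\tag{27}$$

Take first the value of $\ell$ whose graph contains the state $(C_*,u_c)$. This graph starts at zero and stays below $C_*$ until it reaches that state, because the solution at $C=C_*$ is unique. Now change $\ell$ slightly, so that the graph passes through a nearby state with $\Lambda_\infty<0$. By Eq. (27) and continuity there are $0<\sigma_1<\sigma_2$ with

$$\mathcal C_\ell(\sigma_2)<\mathcal C_\ell(\sigma_1),\qquad \mathcal C_\ell<C_0\ \text{ on }[0,\sigma_2].$$

At finite $g$, Eq. (3) gives $h/g\le\ell C_0/2$. By compactness, all self-consistent states approach this graph uniformly as $g\to\infty$.

Suppose that $\psi(t)$ stayed within a distance $c$ of such a state for all $t\le0$. The continuous function $\sigma(t)=C\langle W\rangle$ would then satisfy $C(vt)=\mathcal C_\ell(\sigma(t))$, up to an error that is arbitrarily small for small $c$ and large $g$. It would run from $\sigma(-\infty)=0$ to $\sigma(0)>\sigma_2$, passing $\sigma_1$ before $\sigma_2$. Between these two times $C$ would have to decrease, whereas it increases for $t<0$. This proves (B)(iii).

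---

Finally, we show that the transmitted light determines the interaction strength, as the numerical curves of Ref. [1] suggested.

Write Eq. (8) as $Aw=h(z-z_1)$. Multiply by $\rho w$ and integrate over a maximal subinterval of $[0,\pi]$ on which $w>0$. The left side is positive, so the interval contains a point with $z>z_1$. Likewise, each maximal interval with $w<0$ contains a point with $z<z_1$. Hence $w$ changes sign once, from positive to negative, say at $x_1$.

Equating the mixed derivatives of the ground state energy, and using that $\rho$ strictly decreases on $(0,\pi)$, we get

$$\frac{\partial m}{\partial g}=-\frac12\frac{\partial\,\overline{\rho^2}}{\partial h}=-\frac2h\big\langle[\rho-\rho(x_1)]\,w\big\rangle<0 .$$

By Eq. (3), the intensity $2h/\lambda C$ therefore decreases strictly with $g$ wherever $C$, $y$ and $\Lambda$ are positive. On resonance with $NU_0\le2\sqrt3\,\kappa$, it is one-to-one on the whole range $g\ge0$ at any pump strength.

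---

In summary, a condensate arriving at zero momentum follows a regular branch with an excited fraction $O(v^2)$ and emerges unexcited to all orders in $v$. For a resonant or red-detuned pump this requires no separation between optical and atomic time scales. For an instantaneous field and $\Delta_c\ge\kappa/\sqrt3$, the transfer succeeds for all repulsions and pumps if and only if $NU_0\le2\Delta_c+2\sqrt3\,\kappa$. On resonance it always succeeds for $NU_0\le2\sqrt3\,\kappa$, and $4\kappa$ is the exact threshold in the limit of strong repulsion. The value $NU_0=10\kappa$ used in Ref. [1] lies above this threshold, so the transfer seen there cannot persist for all densities and pumps.

Two cases are not settled here. For $D<1/\sqrt3$, the range $2D+2\sqrt3<C_0<C_*$ is covered only at large $g$. Proving $S\le1-m$ at finite $g$ would close this gap. For $D>0$ and finite $\kappa$, the field can amplify excitations in the wings of the mode [6], and we make no claim of adiabaticity. All our results concern the one-dimensional mean-field model, without photon shot noise or transverse motion.

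---

[1] P. Horak, S. M. Barnett, and H. Ritsch, Phys. Rev. A **61**, 033609 (2000); cond-mat/9906357.

[2] F. Brennecke *et al.*, Science **322**, 235 (2008); see also S. Gupta *et al.*, Phys. Rev. Lett. **99**, 213601 (2007).

[3] J. M. Zhang, F. C. Cui, D. L. Zhou, and W. M. Liu, arXiv:0811.4337.

[4] B. Prasanna Venkatesh, J. Larson, and D. H. J. O'Dell, arXiv:1101.1570, and references therein.

[5] G. Szirmai, D. Nagy, and P. Domokos, arXiv:1001.1818; D. Nagy, G. Szirmai, and P. Domokos, arXiv:1303.2977.

[6] P. Horak and H. Ritsch, Phys. Rev. A **63**, 023603 (2001).

[7] G. W. Harmon, G. Morigi, and S. B. Jäger, Phys. Rev. A **111**, 013518 (2025).

[8] C. Sparber, arXiv:1411.0335; Z. Gang and P. Grech, arXiv:1508.02351; C. Fermanian Kammerer and A. Joye, arXiv:1906.11069.

[9] S. Bachmann and S. Schraven, arXiv:2611.02231.

[10] E. H. Lieb, R. Seiringer, and J. Yngvason, Phys. Rev. A **61**, 043602 (2000).

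[11] G. Nenciu, Commun. Math. Phys. **152**, 479 (1993).

[12] C. M. Dafermos, Arch. Ration. Mech. Anal. **70**, 167 (1979); M. I. Weinstein, Commun. Pure Appl. Math. **39**, 51 (1986).

[13] I. M. Singer, B. Wong, S.-T. Yau, and S. S.-T. Yau, Ann. Scuola Norm. Sup. Pisa **12**, 319 (1985).

[14] M. Aspelmeyer, T. J. Kippenberg, and F. Marquardt, Rev. Mod. Phys. **86**, 1391 (2014).

[15] J. B. Wilker, Amer. Math. Monthly **96**, 55 (1989); proof by J. S. Sumner *et al.*, *ibid.* **98**, 264 (1991).
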